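\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Tr{{\rm Tr}}
\def\F{{\mathbb F}}

\begin{document}

\title[A claim of Macdonald]{Large centers in Camina groups of class $3$: A claim of Macdonald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Camina groups, Camina pairs, ultraspecial groups, semifields}
\subjclass[2020]{Primary 20D15; Secondary 12K10}

\begin{abstract}
Let $G$ be a Camina $p$-group of nilpotence class $3$, and write $G_3 = [G',G]$. Macdonald claimed in 1986 that $|G_3| \le |G':G_3|$. Dark and Scoppola found a flaw in his argument, and the inequality has since been proved only under additional hypotheses. We show that it is false: there is such a group of order $3^{17}$ with $|G':G_3| = 3^4$ and $|G_3| = 3^5$. No counterexample has smaller order. We also determine, for every odd prime, which groups occur as $G/G_3$, and this answers a question of Lewis. The proofs use Camina pairs, Hermitian forms, and commutative semifields.
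\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A nonabelian group $G$ is a {\it Camina group} if the conjugacy class of $g$ is the coset $gG'$ for every $g \in G \setminus G'$. We write $G_3 = [G',G]$.

Dark and Scoppola proved in \cite{DaSc} that a Camina $p$-group has nilpotence class at most $3$. Suppose that the class is exactly $3$. By the work of Macdonald in \cite{some} and \cite{more}, the prime $p$ is odd, $G_3$ is the center of $G$, and there is an even integer $n$ so that $|G:G'| = p^{2n}$ and $|G':G_3| = p^n$. Thus, $n$ determines the orders of the top two factors of the lower central series. We are concerned with the order of the third.

In Lemma 2.1 of \cite{more}, Macdonald sketched a proof that $|G_3| \le p^n$. Dark and Scoppola pointed out a flaw in the argument, and they proved the weaker bound $|G_3| < p^{3n/2}$ (see Lemma 5 of \cite{DaSc}). A second proof of Macdonald's bound was attempted by Mlaiki. As is explained in \cite{cent}, it assumes that $C_G (G') > G'$, and this fails for examples found in \cite{MaSc} and \cite{DaSc}.

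The strongest positive results we know of are due to Lewis. He shows in \cite{cent} that $|G_3| \le p^{n/2}$ whenever $C_G (G') > G'$. Building on work of Mann and Scoppola \cite{MaSc}, he also shows that Macdonald's bound holds unless $G/G_3$ is the Heisenberg group, that is, a Sylow $p$-subgroup of ${\rm SL}_3 (p^n)$. We prove that the bound can fail in this remaining case.

\begin{thm} \label{main}
There is a Camina group $G$ of nilpotence class $3$ with $|G:G'| = 3^8$, $|G':G_3| = 3^4$, and $|G_3| = 3^5$. In particular, $|G_3| > |G':G_3|$.
\end{thm}

When $n = 4$, the bound of Dark and Scoppola reads $|G_3| \le p^5$, so this group attains it. Their bound also shows that the example is as small as possible.

\begin{cor} \label{least}
The least order of a Camina $p$-group $G$ of nilpotence class $3$ with $|G_3| > |G':G_3|$ is $3^{17}$.
\end{cor}

Our example uses a feature of the field of three elements. We have not determined whether Macdonald's bound fails for any prime $p > 3$, or whether it fails for infinitely many $n$.

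The construction behind Theorem \ref{main} also identifies the groups that occur as $G/G_3$. Such a quotient is known to be ultraspecial of exponent $p$ and order $p^{3n}$, with $n$ even, and to have an abelian subgroup of order $p^{2n}$. In the last section of \cite{cent}, Lewis gives two examples with $p = 3$, found by computer, in which the quotient is not a Heisenberg group. He asks which groups occur, and whether any further conditions are necessary. In Section \ref{semi}, we attach a group $H(\circ,\gamma)$ to a commutative presemifield $(S,\circ)$ and a trilinear form $\gamma$ on $S$ that is alternating in its first two variables. These groups give the answer.

\begin{thm} \label{quot}
Let $p$ be an odd prime. A group $H$ is isomorphic to $G/G_3$ for some Camina $p$-group $G$ of nilpotence class $3$ if and only if $H \cong H(\circ,\gamma)$, where $(S,\circ)$ is a commutative presemifield of order $p^n$ with $n$ even, and
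$$
\gamma (a,a',a'') + \gamma (a',a'',a) + \gamma (a'',a,a') = 0 \quad \mbox{for all } a, a', a'' \in S.
$$
\end{thm}

It follows that Heisenberg groups are not the only quotients for any odd prime, and that the known necessary conditions are not sufficient.

\begin{cor} \label{both}
Let $p$ be an odd prime and let $n \ge 4$ be even. Among the ultraspecial groups of exponent $p$ and order $p^{3n}$ having an abelian subgroup of order $p^{2n}$, there is
\begin{enumerate}
\item one that is not a Heisenberg group and is isomorphic to $G/G_3$ for a Camina group $G$ of nilpotence class $3$, and
\item one that is not isomorphic to $G/G_3$ for any such group $G$.
\end{enumerate}
\end{cor}

Our method shares a step with the paper \cite{Snyd} of Lewis on a question of Snyder, where the order of the kernel $N$ of a Gagola pair is bounded. Two steps are taken there. First, for an element $g \notin N$, one considers the subgroup $D(g)$ of elements commuting with $g$ modulo $N$, and uses the fact that the commutators of $g$ with $D(g)$ fill out $N$. Second, in the tightest case, one identifies the chief factors with a finite field and follows the way in which a field automorphism twists the multiplication, as in the Suzuki $2$-groups. We take the first step with $G_3$ in place of $N$, but we use it to build a group. This gives the criterion in Section \ref{cam}. A computation with Hermitian forms, which resembles the second step in using a field automorphism, turns this criterion into the nonvanishing of a cubic map in Section \ref{heis}. We exhibit a suitable cubic map in Section \ref{three}, and the verification can be done by hand.

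Semifields have been used before in this area. Ultraspecial groups with an abelian subgroup of order $p^{2n}$ are described in terms of semifields in \cite{ses}, and the groups $H(\circ,\gamma)$ are instances of that description. Commutative semifields appear in \cite{NKY} in the study of groups of class $3$ with two class sizes. The passage from a commutative multiplication to a family of alternating forms goes back to \cite{Knuth} and \cite{Kantor}.

\section{Camina groups of class $3$} \label{cam}

We first fix some terminology. Let $H$ be a special $p$-group, and regard $V = H/H'$ and $W = H'$ as vector spaces over $\F_p$. Commutation gives an alternating bilinear map $b : V \times V \to W$. The group $H$ is {\it semi-extraspecial} if $b(v,V) = W$ for every nonzero $v \in V$. Equivalently, the form $\mu \circ b$ is nondegenerate for every nonzero linear functional $\mu$ on $W$. If in addition $\dim V = 2 \dim W$, then $H$ is {\it ultraspecial}.

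When $p$ is odd and $H$ has exponent $p$, it is well known that $b$ determines $H$. In fact, $H$ is isomorphic to the set $V \times W$ with the product
\begin{equation} \label{class2}
(v,w)(v',w') = (v + v', w + w' + \beta (v,v')),
\end{equation}
where $\beta = b/2$. We write $\widehat{U}$ for the dual of a vector space $U$.

We collect the results from the literature that we use. Conclusion (1) is Theorem 3.1 of \cite{more}, conclusion (2) is Theorem 5.2 of \cite{some}, conclusion (3) is Theorem 1(b) of \cite{Mann}, and conclusion (4) is Lemma 5 of \cite{DaSc}. None of them is needed for Theorem \ref{main}.

\begin{lemma} \label{known}
Let $G$ be a Camina $p$-group of nilpotence class $3$, and write $|G':G_3| = p^n$. Then:
\begin{enumerate}
\item $p$ is odd.
\item $G/G_3$ is ultraspecial, and $n$ is even.
\item $G/G_3$ has exponent $p$.
\item $|G_3| < p^{3n/2}$.
\end{enumerate}
\end{lemma}

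We now describe our construction. The Lazard correspondence does not apply to $3$-groups of class $3$, so we write the multiplication down directly. If $\varphi$ is a function on $V \times V$ with values in an abelian group, set
$$
\partial \varphi (v,v',v'') = \varphi (v',v'') - \varphi (v+v',v'') + \varphi (v,v'+v'') - \varphi (v,v').
$$
Observe that $\partial \varphi = 0$ when $\varphi$ is bilinear.

\begin{lemma} \label{build}
Let $V$, $W$, and $U$ be nonzero finite vector spaces over $\F_p$. Let $\beta : V \times V \to W$ be bilinear, put $b(v,v') = \beta (v,v') - \beta (v',v)$, and assume that $b(v,V) = W$ for all $v \ne 0$. For each $\lambda \in U$, let $\tau_\lambda : W \times V \to \F_p$ be a bilinear form and let $\varphi_\lambda : V \times V \to \F_p$ be a function. Assume that both depend linearly on $\lambda$, that $\varphi_\lambda (v,0) = \varphi_\lambda (0,v) = 0$ for all $v$, and that
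\begin{equation} \label{cocycle}
\partial \varphi_\lambda (v,v',v'') = \tau_\lambda (\beta (v,v'),v'').
\end{equation}
Put $T_\lambda = \{ v \in V \mid \tau_\lambda (W,v) = 0 \}$, and suppose that the following hold for every $\lambda \ne 0$.
\begin{enumerate}
\item[(a)] If $0 \ne w \in W$, then $\tau_\lambda (w,V) \ne 0$.
\item[(b)] If $0 \ne v \in T_\lambda$, then there is $v' \in T_\lambda$ with $b(v,v') = 0$ and $\varphi_\lambda (v,v') \ne \varphi_\lambda (v',v)$.
\end{enumerate}
Then there is a Camina group $G$ of nilpotence class $3$ so that $|G:G'| = |V|$, $|G':G_3| = |W|$, $|G_3| = |U|$, and $G/G_3$ is the group defined by {\rm (\ref{class2})}.
\end{lemma}

\begin{proof}
Let $G = V \times W \times \widehat{U}$, with the product
$$
(v,w,z)(v',w',z') = (v + v', w + w' + \beta (v,v'), z + z' + z''),
$$
where $z'' (\lambda) = \tau_\lambda (w,v') + \varphi_\lambda (v,v')$. Associativity in the third coordinate is the equation
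\begin{align*}
& \tau_\lambda (w,v') + \varphi_\lambda (v,v') + \tau_\lambda (w + w' + \beta (v,v'),v'') + \varphi_\lambda (v+v',v'') \\
& \qquad = \tau_\lambda (w',v'') + \varphi_\lambda (v',v'') + \tau_\lambda (w,v'+v'') + \varphi_\lambda (v,v'+v''),
\end{align*}
and this is (\ref{cocycle}). The element $(0,0,0)$ is an identity, and multiplication by any element is a bijection, so $G$ is a group.

Let $N = 0 \times W \times \widehat{U}$ and $Z = 0 \times 0 \times \widehat{U}$. We identify $Z$ with $\widehat{U}$. Then $Z$ is central in $G$, the quotient $G/Z$ is given by (\ref{class2}), and $G/N \cong V$. If $g = (v,w,z)$ and $h = (v',w',z')$, then $[g,h] \in (0,b(v,v'),0)Z$. When $b(v,v') = 0$, comparing $gh$ with $hg$ gives
\begin{equation} \label{comm}
[g,h] (\lambda) = \tau_\lambda (w,v') - \tau_\lambda (w',v) + \varphi_\lambda (v,v') - \varphi_\lambda (v',v).
\end{equation}

Fix $g = (v,w,z) \notin Z$, and let $D(g) = \{ h \in G \mid [g,h] \in Z \}$. Since $Z$ is central, the map $h \mapsto [g,h]$ is a homomorphism from $D(g)$ to $Z$. We claim that it is onto. It suffices to find, for each $\lambda \ne 0$, an element $h \in D(g)$ with $[g,h] (\lambda) \ne 0$. There are three cases.

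If $v = 0$, then $w \ne 0$. We take $h = (v',0,0)$, so that (\ref{comm}) has the value $\tau_\lambda (w,v')$. By (a), this is nonzero for some $v'$. If $v \notin T_\lambda$, we take $h = (0,w',0)$. Then (\ref{comm}) has the value $-\tau_\lambda (w',v)$, which is nonzero for some $w'$. Finally, if $0 \ne v \in T_\lambda$, we take $h = (v',0,0)$ with $v'$ as in (b). Then (\ref{comm}) has the value $\varphi_\lambda (v,v') - \varphi_\lambda (v',v) \ne 0$. This proves the claim.

Thus, every $g \notin Z$ is conjugate to all the elements of $gZ$; that is, $(G,Z)$ is a Camina pair. If $g \notin N$, then $b(v,V) = W$, and so the conjugates of $g$ meet every coset of $Z$ in $gN$. It follows that the class of $g$ is $gN$. Hence, $G' = N$ and $G$ is a Camina group. We have $[N,G] \le Z$, and the claim applied to any $g \in N \setminus Z$ gives equality. Therefore, $G_3 = Z$ and $G$ has class $3$.
\end{proof}

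\section{Heisenberg quotients} \label{heis}

In this section, $p$ is an odd prime and $F$ is the field of order $p^n$, where $n$ is even. Let $\Theta$ be the automorphism of $F$ of order $2$, let $E$ be its fixed field, and let $\Tr$ be the trace from $F$ to $\F_p$. For $\lambda = (\lambda_1,\lambda_2) \in F^2$, we define three elements of $E$:
\begin{gather*}
Q_1 (\lambda) = \lambda_1 \Theta (\lambda_1), \qquad Q_2 (\lambda) = \lambda_2 \Theta (\lambda_2), \\
Q_3 (\lambda) = \tfrac 12 \bigl( \lambda_1 \Theta (\lambda_2) + \lambda_2 \Theta (\lambda_1) \bigr).
\end{gather*}

The next lemma reduces our problem to one about these three Hermitian forms. Note that $U$ is only required to be a subspace over the prime field.

\begin{lemma} \label{cubic}
Let $U$ be a nonzero $\F_p$-subspace of $F^2$, and let $\alpha_1$, $\alpha_2$, $\alpha_3$ be $\F_p$-linear maps from $U$ to $E$. Suppose that
$$
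c (\lambda) = \alpha_1 (\lambda) Q_1 (\lambda) + \alpha_2 (\lambda) Q_2 (\lambda) + \alpha_3 (\lambda) Q_3 (\lambda)
$$
is nonzero for every nonzero $\lambda \in U$. Then there is a Camina group $G$ of nilpotence class $3$ with $|G:G'| = p^{2n}$, $|G':G_3| = p^n$, and $|G_3| = |U|$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{build} with $V = F^2$, $W = F$, and $\beta (v,v') = v_2 v_1'$. Then $b(v,v') = v_2 v_1' - v_1 v_2'$, so $b(v,V) = W$ for $v \ne 0$. Write $\langle \lambda, v \rangle = \lambda_1 v_2 - \lambda_2 v_1$, and set
$$
\tau_\lambda (w,v) = \Tr (w \langle \lambda, v \rangle).
$$
For $\lambda \ne 0$, condition (a) holds and $T_\lambda = F \lambda$.

Next, define $\Phi : V \times V \to F^2$ by
$$
\Phi (v,v') = \bigl( \tfrac 12 v_2 (v_1')^2, \ v_2 v_1' v_2' + \tfrac 12 v_2^2 v_1' \bigr).
$$
The operator $\partial$ sends the three terms in this formula to $v_2 v_1' v_1''$, to $v_2 (v_1' v_2'' + v_2' v_1'')$, and to $-v_2 v_2' v_1''$, respectively. Hence, $\partial \Phi (v,v',v'') = \beta (v,v') v''$. Fix a nonzero element $\delta \in F$ with $\Theta (\delta) = -\delta$, and put
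\begin{align*}
h_\lambda (v,v') = {} & \alpha_1 (\lambda) v_1 \Theta (v_1') + \alpha_2 (\lambda) v_2 \Theta (v_2') \\
& + \tfrac 12 \alpha_3 (\lambda) \bigl( v_1 \Theta (v_2') + v_2 \Theta (v_1') \bigr), \\
\varphi_\lambda (v,v') = {} & \Tr \langle \lambda, \Phi (v,v') \rangle + \Tr \bigl( \delta h_\lambda (v,v') \bigr).
\end{align*}
Then $\varphi_\lambda$ depends linearly on $\lambda$, and it vanishes when either argument is $0$. Its second summand is bilinear over $\F_p$, so (\ref{cocycle}) holds.

It remains to check (b). Let $\lambda \ne 0$ and let $j, k \in F$. We have $b(j\lambda,k\lambda) = 0$ and
$$
\Phi (j\lambda,k\lambda) - \Phi (k\lambda,j\lambda) = \tfrac 12 jk(k-j) \lambda_1 \lambda_2 \cdot \lambda.
$$
This is a multiple of $\lambda$, so it is sent to $0$ by $\langle \lambda, \cdot \rangle$. Also, $h_\lambda (j\lambda,k\lambda) = j \Theta (k) c(\lambda)$. Since $\Tr$ is invariant under $\Theta$, and $\Theta$ negates $\delta c(\lambda)$, we obtain
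$$
\varphi_\lambda (j\lambda,k\lambda) - \varphi_\lambda (k\lambda,j\lambda) = 2 \, \Tr \bigl( \delta c(\lambda) j \Theta (k) \bigr).
$$
If $j \ne 0$, then $\delta c(\lambda) j \ne 0$, and so the right side is nonzero for some $k$. This proves (b).
\end{proof}

\section{$p = 3$} \label{three}

We now find a subspace of order $3^5$ that satisfies the hypothesis of Lemma \ref{cubic} with $|F| = 3^4$.

Let $E = \F_3 (i)$, where $i^2 = -1$, and let $\epsilon = 1 + i$. Then $\epsilon^2 = -i$, $\epsilon^3 = 1 - i$, and $\epsilon^4 = -1$, so $\epsilon$ is not a square in $E$. Let $F = E(\delta)$, where $\delta^2 = \epsilon$. We have $\Theta (\delta) = -\delta$ and $\delta^{27} = -\delta \epsilon$. We take
$$
U = \{ (a, a^{27} + t) \mid a \in F, \ t \in \F_3 \},
$$
which is an $\F_3$-subspace of $F^2$ of dimension $5$. Writing $a = (x + iy) + \delta (r + is)$, we use $x,y,t,r,s \in \F_3$ as coordinates on $U$. Thus,
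$$
\lambda_1 = (x + iy) + \delta (r + is), \qquad \lambda_2 = (x + t - iy) - \delta \epsilon (r - is),
$$
and so
\begin{align*}
Q_1 &= (x + iy)^2 - (1+i)(r + is)^2, \\
Q_2 &= (x + t - iy)^2 - (1-i)(r - is)^2, \\
Q_3 &= (x + iy)(x + t - iy) - i (r^2 + s^2).
\end{align*}
We define the linear maps
\begin{align*}
\alpha_1 &= (y - t - s) + i (x - y - t - r), \\
\alpha_2 &= (x - y - t + r + s) + i (x - y - r), \\
\alpha_3 &= (y - t + r) + i (r - x),
\end{align*}
and we put $c = \alpha_1 Q_1 + \alpha_2 Q_2 + \alpha_3 Q_3$. Write $c = c_1 + i c_2$, where $c_1$ and $c_2$ take values in $\F_3$.

The maps $\alpha_j$ were chosen so that $c_1$ has very few zeros. This is visible from the following formula.

\begin{lemma} \label{real}
We have $c_1 = f(x,y,t) + L^3 - LM^2$, where $L = r + t$, $M = x - t + r - s$, and
$$
f(x,y,t) = x^3 + x^2 y - x y^2 + y^3 + xyt - y^2 t - x t^2 - y t^2 - t^3.
$$
\end{lemma}

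\begin{proof}
Write $Q_j = R_j + i I_j$. Then
\begin{align*}
R_1 &= x^2 - y^2 - r^2 - rs + s^2, & I_1 &= -xy - r^2 + rs + s^2, \\
R_2 &= R_1 + t^2 - xt, & I_2 &= yt - I_1, \\
R_3 &= x^2 + y^2 + xt, & I_3 &= yt - r^2 - s^2.
\end{align*}
It follows that
\begin{align*}
c_1 = {} & (x + t + r) R_1 + t I_1 + (x - y - t + r + s)(t^2 - xt) \\
& + (y - x + r) yt + (y - t + r) R_3 + (x - r) I_3.
\end{align*}
Expanding and reducing modulo $3$, we obtain
\begin{align*}
c_1 = {} & f(x,y,t) - x^2 t - x t^2 + x (r^2 - rs) + t (r^2 - s^2) \\
& - x^2 r + t^2 r - xts + t^2 s - r^2 s - r s^2.
\end{align*}
The terms following $f(x,y,t)$ are exactly the expansion of $L^3 - LM^2$.
\end{proof}

We can now list the zeros of $c_1$ and check that $c_2$ vanishes at none of them.

\begin{lemma} \label{aniso}
If $0 \ne \lambda \in U$, then $c(\lambda) \ne 0$.
\end{lemma}

\begin{proof}
Since $c(-\lambda) = -c(\lambda)$, we may work up to sign. The last thirteen rows of Table \ref{tab} list the nonzero triples $(x,y,t)$ up to sign, together with the value of $f$. We see that $f(x,y,t) = 0$ only when $x = y = t = 0$.

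Suppose that $\lambda \ne 0$ and $c_1 (\lambda) = 0$. In $\F_3$ we have $L^3 = L$. If $M \ne 0$, then $M^2 = 1$, and so $c_1 = f$ by Lemma \ref{real}. Hence, $x = y = t = 0$, and $r \ne s$ because $M \ne 0$. Up to sign, this gives the three points in the first three rows of the table.

If $M = 0$, then $c_1 = f + L$. Therefore,
$$
r = -f(x,y,t) - t \quad \mbox{and} \quad s = x - t + r.
$$
Thus, $(x,y,t)$ determines $\lambda$, and $(x,y,t) \ne (0,0,0)$ since $\lambda \ne 0$. Up to sign, this gives the points in the remaining thirteen rows.

The table records the three summands of $c$ at each of these sixteen points. In every case their sum is $\pm i$, and the lemma follows.
\end{proof}

\begin{table}[ht]
$$
\begin{array}{c|r|c|ccc|r}
(x,y,t) & f & (r,s) & \alpha_1 Q_1 & \alpha_2 Q_2 & \alpha_3 Q_3 & c \\ \hline
(0,0,0) & 0 & (1,0) & -1+i & -i & 1-i & -i \\
(0,0,0) & 0 & (0,1) & -1-i & 1-i & 0 & i \\
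(0,0,0) & 0 & (1,-1) & i & 1-i & -1+i & i \\ \hline
(1,0,0) & 1 & (-1,0) & -1 & 1 & -i & -i \\
(0,1,0) & 1 & (-1,-1) & -1-i & 0 & 1-i & i \\
(1,1,0) & -1 & (1,-1) & i & -1-i & 1-i & -i \\
(1,-1,0) & 1 & (-1,0) & 1 & -1 & i & i \\
(0,0,1) & -1 & (0,-1) & 1-i & -1-i & i & -i \\
(0,1,1) & 1 & (1,0) & 0 & -1 & 1+i & i \\
(0,-1,1) & 1 & (1,0) & i & -1 & 1 & i \\
(1,0,1) & -1 & (0,0) & -1 & i & 1+i & -i \\
(1,1,1) & -1 & (0,0) & -1 & i & 1 & i \\
(1,-1,1) & 1 & (1,1) & 0 & -i & 0 & -i \\
(-1,0,1) & -1 & (0,1) & 1 & 1 & 1+i & i \\
(-1,1,1) & -1 & (0,1) & -1+i & 1-i & i & i \\
(-1,-1,1) & -1 & (0,1) & -i & 0 & -i & i
\end{array}
$$
\caption{The nonzero points of $U$ at which $c_1$ vanishes, up to sign.} \label{tab}
\end{table}

We are ready to prove our main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{aniso}, the subspace $U$ and the maps $\alpha_j$ satisfy the hypothesis of Lemma \ref{cubic} with $p = 3$ and $n = 4$. Since $|U| = 3^5$, that lemma gives the required group.
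\end{proof}

Corollary \ref{least} now follows from the bound of Dark and Scoppola.

\begin{proof}[Proof of Corollary \ref{least}]
Let $G$ be such a group, and write $|G':G_3| = p^n$ and $|G_3| = p^m$. By Lemma \ref{known}, $p$ is odd, $n$ is even, and $n < m < 3n/2$. This forces $n \ge 4$ and $m \ge 5$, and so $|G| = p^{3n+m} \ge 3^{17}$. The group in Theorem \ref{main} has order $3^{17}$.
\end{proof}

\section{Commutative semifields} \label{semi}

We now return to an arbitrary odd prime $p$ and work toward Theorem \ref{quot}. Let $H$ be an ultraspecial group with commutator map $b : V \times V \to W$, where $\dim W = n$. We call a bilinear form $\tau : W \times V \to \F_p$ a {\it Jacobi form} for $H$ if
\begin{equation} \label{jacobi}
\tau (b(v,v'),v'') + \tau (b(v',v''),v) + \tau (b(v'',v),v') = 0
\end{equation}
for all $v, v', v'' \in V$. The {\it radical} of $\tau$ is the subspace $\{ v \in V \mid \tau (W,v) = 0 \}$.

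We begin with the radical. This lemma should be compared with the results on $C_G (G')$ in Sections 2 and 3 of \cite{cent}.

\begin{lemma} \label{rad}
Let $\tau$ be a nonzero Jacobi form for $H$ with radical $T$. Then:
\begin{enumerate}
\item $\dim T = n$, and $\tau$ induces a perfect pairing of $W$ with $V/T$.
\item If $0 \ne v \in T$, then $T$ is the kernel of $b(v,\cdot)$. In particular, $b(T,T) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v, v' \in T$, then (\ref{jacobi}) shows that $\tau (b(v,v'),v'') = 0$ for every $v'' \in V$. Choose $v'' \notin T$ and let $\mu = \tau (\cdot,v'')$. Then $T$ is totally isotropic for the nondegenerate form $\mu \circ b$, and so $\dim T \le n$. On the other hand, $\tau$ embeds $V/T$ in $\widehat{W}$, so $\dim T \ge n$. This proves (1). By (1) and the first sentence of the proof, $b(T,T) = 0$. Since $b(v,\cdot)$ maps $V$ onto $W$ when $v \ne 0$, its kernel has dimension $n$, and (2) follows.
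\end{proof}

The next result gives an intrinsic test for $H$ to occur as a quotient.

\begin{theorem} \label{test}
Let $H$ be an ultraspecial group of exponent $p$ with $|H'| = p^n$. Then $H \cong G/G_3$ for some Camina group $G$ of nilpotence class $3$ if and only if $n$ is even and $H$ has a nonzero Jacobi form.
\end{theorem}

\begin{proof}
Suppose that $H = G/G_3$. By Lemma \ref{known}, $n$ is even. Since $G$ has class $3$, commutation induces a biadditive map $W \times V \to G_3$ whose image generates $G_3$. Composing it with a nontrivial homomorphism $G_3 \to \F_p$ gives a nonzero bilinear form $\tau$. In a group of class $3$, the Hall--Witt identity reads $[g,h,k][h,k,g][k,g,h] = 1$, and this yields (\ref{jacobi}).

Conversely, suppose that $n$ is even and that $\tau$ is a nonzero Jacobi form with radical $T$. Let $\beta = b/2$, and consider the trilinear form $\theta (v,v',v'') = \tau (\beta (v,v'),v'')$. By (\ref{jacobi}), the signed sum of $\theta$ over the six permutations of its arguments is $0$. This says that $\theta$ has image $0$ in the third exterior power of $\widehat{V}$. Hence, $\theta$ is a linear combination of forms of the two types
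$$
\xi (v) \xi (v') \eta (v'') \quad \mbox{and} \quad \eta (v) \xi (v') \xi (v''), \qquad \xi, \eta \in \widehat{V}.
$$
These are obtained by applying $\partial$ to $-\frac 12 \xi (v)^2 \eta (v')$ and to $\frac 12 \eta (v) \xi (v')^2$, respectively. Thus, there is a function $\varphi$ with $\partial \varphi = \theta$ that vanishes when either argument is $0$.

The form $\theta$ vanishes on $T \times T \times T$, so $\varphi$ restricts to a $2$-cocycle on the abelian group $T$. Therefore, $\omega_0 (v,v') = \varphi (v,v') - \varphi (v',v)$ is an alternating bilinear form on $T$. Since $\dim T = n$ is even, there is a nondegenerate alternating form $\omega$ on $T$. Add to $\varphi$ a bilinear form on $V$ whose restriction to $T$ is $(\omega - \omega_0)/2$. This does not change $\partial \varphi$, and now $\varphi (v,v') - \varphi (v',v) = \omega (v,v')$ for $v, v' \in T$.

We apply Lemma \ref{build} with $U = \F_p$, $\tau_\lambda = \lambda \tau$, and $\varphi_\lambda = \lambda \varphi$. Condition (a) is Lemma \ref{rad}(1), and condition (b) follows from Lemma \ref{rad}(2) and the choice of $\omega$. We obtain a Camina group $G$ of class $3$ with $G/G_3 \cong H$.
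\end{proof}

We now make this test explicit. A {\it commutative presemifield} $(S,\circ)$ is a nonzero finite vector space $S$ over $\F_p$ with a symmetric bilinear multiplication $\circ$ that has no zero divisors. Let $\gamma$ be a trilinear form on $S$ that is alternating in its first two variables. Put $V = S \oplus \widehat{S}$ and $W = \widehat{S}$, and define $b : V \times V \to W$ by
\begin{equation} \label{bdef}
b \bigl( (a,\xi),(a',\xi') \bigr) (a'') = \xi' (a \circ a'') - \xi (a' \circ a'') + \gamma (a,a',a'').
\end{equation}
We write $H(\circ,\gamma)$ for the group defined by (\ref{class2}) with $\beta = b/2$.

For fixed $a'' \ne 0$, the subspace $0 \oplus \widehat{S}$ is totally isotropic for the form (\ref{bdef}). It is paired perfectly with $S \oplus 0$, because $a \mapsto a \circ a''$ is a bijection. Hence, the form is nondegenerate. It follows that $H(\circ,\gamma)$ is ultraspecial of exponent $p$. It has the abelian subgroup $(0 \oplus \widehat{S}) \times W$ of order $|S|^2$.

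\begin{proof}[Proof of Theorem \ref{quot}]
Suppose that $H = H(\circ,\gamma)$ is as in the statement, and define $\tau (w,(a,\xi)) = w(a)$. The left side of (\ref{jacobi}) is then the cyclic sum of the right side of (\ref{bdef}). The terms involving $\circ$ cancel in pairs because $\circ$ is commutative, and the terms involving $\gamma$ add to $0$ by hypothesis. Thus, $\tau$ is a nonzero Jacobi form, and Theorem \ref{test} applies.

Conversely, suppose that $H \cong G/G_3$. By Lemma \ref{known} and Theorem \ref{test}, $H$ is ultraspecial of exponent $p$, the integer $n$ is even, and there is a nonzero Jacobi form $\tau$. Let $T$ be its radical, and let $S$ be a complement to $T$ in $V$. By Lemma \ref{rad}, we may use $\tau$ to identify $W$ with $\widehat{S}$. We also identify $T$ with $\widehat{S}$ by any linear isomorphism. Define $\circ$ and $\gamma$ by
$$
\xi (a \circ a'') = \tau (b(a,\xi),a'') \quad \mbox{and} \quad \gamma (a,a',a'') = \tau (b(a,a'),a''),
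$$
where $a, a', a'' \in S$ and $\xi \in T$. Since $b(T,T) = 0$, formula (\ref{bdef}) holds.

Applying (\ref{jacobi}) to $a, \xi, a''$ shows that $\circ$ is commutative, and applying it to $a, a', a''$ gives the condition on $\gamma$. Finally, let $0 \ne a \in S$. By Lemma \ref{rad}(2), the map $\xi \mapsto b(a,\xi)$ from $T$ to $W$ is injective, and hence bijective. If $a \circ a'' = 0$, then $\tau (W,a'') = 0$, and so $a'' \in S \cap T = 0$. We conclude that $(S,\circ)$ is a commutative presemifield and that $H \cong H(\circ,\gamma)$.
\end{proof}

Both parts of Corollary \ref{both} can be obtained by taking $S$ to be a field and counting the forms $\gamma$.

\begin{proof}[Proof of Corollary \ref{both}]
Let $(S,\circ)$ be the field of order $p^n$, and let $T = 0 \oplus \widehat{S}$. Let $\Gamma$ be the space of trilinear forms on $S$ that are alternating in the first two variables, so $\dim \Gamma = n \binom n2$. Taking the cyclic sum maps $\Gamma$ onto the space of alternating trilinear forms. Its kernel $\Gamma_0$ therefore has codimension $\binom n3$ and dimension $(n^3 - n)/3$.

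Let $\Gamma_1$ be the set of $\gamma \in \Gamma$ for which $T$ has a complement $T'$ with $b(T',T') = 0$. Such a complement is the graph of a linear map from $S$ to $\widehat{S}$, and by (\ref{bdef}), this map determines $\gamma$. Hence, $|\Gamma_1| \le p^{n^2}$.

Since $n \ge 4$, we have $(n^3 - n)/3 > n^2$, and we can choose $\gamma \in \Gamma_0 \setminus \Gamma_1$. By Theorem \ref{quot}, $H(\circ,\gamma)$ occurs as a quotient. In the Heisenberg group over a field $F$, the subspaces of order $|F|$ on which $b$ vanishes are the $F$-lines in $F^2$, and each has another as a complement. Thus, $H(\circ,\gamma)$ is not a Heisenberg group, and (1) is proved.

Now suppose that $\gamma \in \Gamma \setminus \Gamma_1$ and that $H(\circ,\gamma)$ has a nonzero Jacobi form $\tau$ with radical $T'$. By Lemma \ref{rad}, $\dim T' = n$ and $b(T',T') = 0$. Since $\gamma \notin \Gamma_1$, there is a nonzero vector $v \in T \cap T'$. As $b(v,T) = 0$, Lemma \ref{rad}(2) gives $T' = T$. Hence, $\tau (w,(a,\xi)) = w(\pi (a))$ for an invertible linear map $\pi$ of $S$.

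Applying (\ref{jacobi}) to $(a,0)$, $(a',0)$, $(0,\xi)$, we obtain $a' \pi (a) = a \pi (a')$. Thus, $\pi$ is multiplication by the nonzero element $k = \pi (1)$. Applying (\ref{jacobi}) to three vectors in $S \oplus 0$, we see that the form $\gamma (a,a',ka'')$ lies in $\Gamma_0$. For each $k$, this condition defines a subspace of $\Gamma$ of codimension $\binom n3$, and the subspace depends only on $\F_p k$.

It follows that the proportion of forms $\gamma \in \Gamma$ for which $H(\circ,\gamma)$ has a nonzero Jacobi form is at most
$$
p^{n^2 - n \binom n2} + \frac {p^n - 1}{p - 1} \, p^{-\binom n3}.
$$
For $n \ge 4$, the first term is at most $p^{-8}$ and the second is less than $1/2$. Therefore, some $H(\circ,\gamma)$ has no nonzero Jacobi form, and (2) follows from Theorem \ref{test}.
\end{proof}

\end{document}
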